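\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\Id{\operatorname{Id}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\adj{\operatorname{adj}}
\def\lk{\operatorname{lk}}
\def\slto{\mathfrak{sl}(2|1)}
\def\sltwo{\mathfrak{sl}_2}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\one{\mathbf{1}}
\def\M{\mathcal{M}}
\def\red{\mathrm{red}}
\newcommand{\qn}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{theo}{\bf Theorem}

\begin{document}
\title[The $\slto$ link invariant through the even subalgebra]{The multivariable $\slto$ link invariant and the Conway function, through the even subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
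Geer and Patureau-Mirand obtained a multivariable link invariant from the typical representations of quantum $\slto$ and proved that it specializes to the Conway potential function. We give short proofs of their three theorems by restricting to the even subalgebra. The invariant is well defined because morphisms commute with one monomial in the generators. At $q=i$ the odd part of the four-dimensional representation has quantum dimension zero, and what remains of the braiding is the exterior algebra of the Gassner matrix.
\end{abstract}

\maketitle

\section*{Introduction}

A typical module over $U=U_h(\slto)$ has quantum dimension zero, so the Reshetikhin--Turaev functor $F$ vanishes on every link carrying such a color. Geer and Patureau-Mirand \cite{GP} recovered a nontrivial invariant by cutting the link open and replacing the quantum dimension with another function. This paper reproves their three theorems in full.

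Put $q=e^{h/2}$ and $\qn{z}=q^z-q^{-z}$. For the typical module $V=V(r,a)$ of highest weight $(r,a)\in\NN\times\CC$, set
$$d(V)=\frac{\qn{r+1}}{\qn1\qn{a}\qn{a+r+1}}\in\CC((h)).$$
If the open strand of a $(1,1)$-tangle $T$ is colored by $V$, then $F(T)=\br{T}\Id_V$ for a scalar $\br T$.

\begin{theo}[\cite{GP}]\label{T1}
Let $L$ be a framed oriented link colored by topologically free $U$-modules of finite rank. Suppose that $L$ is the closure of a $(1,1)$-tangle $T$ whose open strand has a typical color $V$. Then $F'(L)=d(V)\br T$ depends only on the isotopy class of $L$.
\end{theo}

For the four-dimensional modules $V(0,a)$, the values of $F'$ are those of a single rational function. Write $D(x)=(x-x^{-1})(qx-q^{-1}x^{-1})$ and $A=\ZZ[q^{\pm1},q_1^{\pm1},\dots,q_n^{\pm1}]$.

\begin{theo}[\cite{GP}]\label{T2}
There is an invariant $M$ of unframed oriented links $L$ with $n$ ordered components such that:
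\begin{enumerate}
\item $M(L)\in D(q_1)^{-1}A$ if $n=1$;
\item $M(L)\in A$ if $n\geq2$;
\item if $L'$ is $L$ with any framing and with the $j$-th component colored by $V(0,\alpha_j)$, where $\alpha_j\in\CC\setminus\{0,-1\}$, then
$$F'(L')=q^{-\sum_{j,k}\lk_{jk}(2\alpha_j\alpha_k+\alpha_j+\alpha_k)}\,M(L)\big|_{q=e^{h/2},\ q_j=e^{\alpha_jh/2}}.$$
\end{enumerate}
Here $(\lk_{jk})$ is the linking matrix of $L'$, with the framings on the diagonal.
\end{theo}

\begin{theo}[\cite{GP}]\label{T3}
The Conway potential function $\nabla$ satisfies
$$\nabla(L)(q_1^2,\dots,q_n^2)=i\,M(L)(i,q_1,\dots,q_n),\qquad i=\sqrt{-1}.$$
\end{theo}

In \cite{GP}, and in the streamlined version of Geer, Patureau-Mirand and Turaev \cite{GPT}, Theorem \ref{T1} takes three steps. One decomposes a tensor square to treat one special color, evaluates the open Hopf links, and uses them to pass to the other colors. The general theory of modified traces \cite{GKP} works with projective covers. In Section \ref{S2} all colors are treated at once by the single element $E_2E_1E_2F_2F_1F_2$ of $U$. The argument needs no formula for the $R$-matrix, no characters, no tensor product decomposition and no projectivity, and it produces the function $d$. That such an element creates invariant vectors is the idea behind the integrals of Scheunert and Zhang \cite{SZ}, and similar vectors appear in \cite{AGP}. The principle that modified traces come from integrals is due, for finite-dimensional Hopf algebras, to Beliakova, Blanchet and Gainutdinov \cite{BBG}.

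Theorem \ref{T2} is proved in Section \ref{S3}. Its last step, a comparison of denominators, is taken from \cite{GP}.

The longest proof in \cite{GP} is that of Theorem \ref{T3}. It extends $F'$ to trivalent graphs, derives skein relations whose coefficients were found by computer, and verifies a variant of Turaev's axioms for $\nabla$, including a cabling formula. Another route, through the colored HOMFLY-PT polynomial, is given in \cite{GP2}. The one-variable case is due to De Wit, Ishii and Links \cite{DIL}. In Section \ref{S4} we show instead that at $q=i$ two of the four basis vectors of $V(0,a)$ may be deleted from the state sum. Five entries of the braiding remain, and the sum becomes the determinant that gives $\nabla$. Discarding objects of dimension zero is a standard device \cite[Chapter XI]{Tu}; the point here is to apply it to the restriction of $V(0,a)$ to $U_h(\sltwo)$. The passage from exterior algebras to the Alexander polynomial goes back to Kauffman and Saleur \cite{KS} and J.~Murakami \cite{Mu}.

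Two recent papers are related. Harper and Kohli \cite{HK} express the one-color invariant at generic $q$ by two coupled Burau determinants. Garoufalidis and Yu \cite{GY} develop the graph calculus of \cite{GP} and identify the specialization $q=1$ with $\nabla^2$. Neither is used below.

\section{Preliminaries}

This section collects the definitions and the standard results that we use. Scalars are extended to $\CC((h))$, and $[z]=\qn z/\qn1$.

\subsection{The algebra $U$ and its typical modules}
Let $a_{11}=2$, $a_{12}=a_{21}=-1$ and $a_{22}=0$. The Hopf superalgebra $U$ has even generators $h_1,h_2,E_1,F_1$ and odd generators $E_2,F_2$. Their supercommutators are
$$[h_j,h_k]=0,\quad [h_j,E_k]=a_{jk}E_k,\quad [h_j,F_k]=-a_{jk}F_k,\quad [E_j,F_k]=\delta_{jk}[h_j].$$
In addition $E_2^2=F_2^2=0$, and the quantum Serre relations hold. With $K_j=q^{h_j}$, the $h_j$ are primitive and
$$\Delta(E_j)=E_j\otimes1+K_j^{-1}\otimes E_j,\qquad \Delta(F_j)=F_j\otimes K_j+1\otimes F_j.$$
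The \emph{even subalgebra} $U_0$ is the Hopf subalgebra generated by $h_1,h_2,E_1,F_1$. A vector or linear form is \emph{invariant} under $U$, or under $U_0$, if the corresponding generators kill it.

For $(r,a)\in\NN\times\CC$, let $V(r,a)$ be the deformation of the simple $\slto$-module of highest weight $(r,a)$. It has finite rank and is generated by an even vector $v$ with $h_1v=rv$, $h_2v=av$ and $E_1v=E_2v=0$. Hence its endomorphisms are scalars. It is \emph{typical} if $a\ne0$ and $a+r+1\neq0$.

We use two facts about finite-dimensional weight modules over $U_h(\sltwo)=\br{h_1,E_1,F_1}$. A highest weight vector $v$ of weight $r$ generates a submodule with basis $F_1^jv$, $0\le j\le r$. In particular, and by symmetry, a vector killed by $h_1$ and by one of $E_1,F_1$ is killed by the other.

\subsection{The ribbon structure}
The topologically free $U$-modules of finite rank form a ribbon category $\M$ (see \cite{Ge}), and $F$ denotes its Reshetikhin--Turaev functor \cite{Tu}. For $V\in\M$ with a homogeneous basis $(w_j)$, the cup and the cap on $V\otimes V^*$ are
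$$b_V=\sum_j w_j\otimes w_j^*,\qquad d'_V(w\otimes f)=(-1)^{\bar w\bar f}f(q^{-2h_2}w).$$
If the endomorphisms of $V$ are scalars, then by duality $b_V$ spans the $U$-invariant vectors of $V\otimes V^*$ and $d'_V$ spans the $U$-invariant forms.

The braiding $c$ is the action of $R=\Theta H$ followed by the super flip, where \cite{KT,Ya}
\begin{gather*}
H=q^{-h_1\otimes h_2-h_2\otimes h_1-2h_2\otimes h_2},\\
\Theta=\exp_q(\qn1E_1\otimes F_1)\,\exp_q(-\qn1E_{12}\otimes F_{12})\,\exp_q(-\qn1E_2\otimes F_2).
\end{gather*}
Here $E_{12}=E_1E_2-q^{-1}E_2E_1$ and $F_{12}=F_2F_1-qF_1F_2$. Of the series $\exp_q(X)=1+X+\cdots$ only these two terms will matter.

We read and orient braids upwards, so $c_{V,W}$ is a positive crossing with $V$ on the overstrand. The opposite convention reverses all components of a link at once, which changes neither the linking matrix nor $\nabla$.

\subsection{The Conway potential function}
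The function $\nabla(L)(t_1,\dots,t_n)$ is the normalized multivariable Alexander polynomial constructed by Hartley \cite{Ha}. We use its expression by the Gassner matrix.

Let $L$ be the closure of a braid $\beta$ on $m$ strands, and label the strands of the $k$-th component by $t_k$. To a crossing of sign $\varepsilon$ in positions $j,j+1$ whose overstrand has label $s$, assign the matrix $B_j(s)^{\varepsilon}$, where
$$B_j(s)=I_{j-1}\oplus\begin{pmatrix}1-s^{-2}&s^{-2}\\1&0\end{pmatrix}\oplus I_{m-j-1}.$$
These matrices act on column vectors, with standard basis $f_1,\dots,f_m$. Let $B$ be their product, the lowest crossing acting first. It fixes $\one=f_1+\dots+f_m$, and so induces a map $B_{\red}$ on the quotient by $\one$. Let $\omega(\beta)$ be the product of the monomials $s^\varepsilon$ over all crossings. Let $s_1,\dots,s_m$ be the labels at the bottom of $\beta$, and put $S=s_1\cdots s_m$. By Conway and Estier \cite[Theorem 1.1]{CE},
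\begin{equation}\label{E:CE}
\nabla(L)=\omega(\beta)\,\frac{\det(1-B_{\red})}{S-S^{-1}}.
\end{equation}
To match their notation, rotate the page by $\pi$ and use the basis $g_k=f_m+\dots+f_{m+1-k}$, $1\leq k<m$, of the quotient, with $g_0=g_m=0$. Their generator $\sigma_k$ is the negative crossing $B_{m-k}(s)^{-1}$. It sends $g_k$ to $s^2g_{k-1}-s^2g_k+g_{k+1}$ and fixes the other basis vectors, which is their reduced Gassner matrix with squared variables.

\section{Proof of Theorem \ref{T1}}\label{S2}

Set
$$\bE=E_2E_1E_2,\qquad \bF=F_2F_1F_2,\qquad u=\qn1^2\,\bE\bF.$$
We show that $u$ turns $U_0$-invariants into $U$-invariants, and that on $V\otimes V^*$ it does so with the factor $d(V)^{-1}$. The theorem then follows because morphisms commute with $u$.

\begin{lem}\label{L:inv}
Let $X$ be a finite-dimensional weight module over $U$. If $x\in X$ is $U_0$-invariant, then $ux$ is $U$-invariant. If $\ell\in X^*$ is $U_0$-invariant, then $\ell\circ u$ is $U$-invariant.
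\end{lem}
\begin{proof}
Since $F_2^2=E_2^2=0$, we have $[E_1,\bF]=F_2[h_1]F_2=0$ and $[F_1,\bE]=-E_2[h_1]E_2=0$. The vector $y=\bF x$ has weight $(0,1)$. It is killed by $F_2$ and $E_1$, hence also by $F_1$. The vector $\bE y$ has weight $(0,0)$. It is killed by $E_2$ and $F_1$, hence also by $E_1$. Finally $h_2$ kills $E_1E_2y$, and $F_2E_2y=[h_2]y=y$, so
$$F_2\bE y=[h_2]E_1E_2y-E_2E_1F_2E_2y=-E_2E_1y=0.$$

For the second claim, let $E_j,F_j,h_j$ act on $X^*$ by the ordinary transposes of $F_j,E_j,h_j$. These operators satisfy the relations just used, and $u$ then acts by its own transpose. So the same argument applies.
\end{proof}

\begin{prop}\label{P:u}
For every typical $V$ there are a vector $p_V$ in $V\otimes V^*$ and a linear form $\ell_V$ on $V\otimes V^*$ such that
$$d'_V(p_V)=\ell_V(b_V)=1,\qquad u\,p_V=d(V)^{-1}b_V,\qquad \ell_V\circ u=d(V)^{-1}d'_V.$$
\end{prop}
\begin{proof}
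Let $V=V(r,a)$, with highest weight vector $v$. The element $z=h_1+2h_2$ commutes with $U_0$, while $F_2$ raises its eigenvalues by $1$ and $E_2$ lowers them by $1$. So the eigenspace $V_0$ of $z$ for the eigenvalue $r+2a$ has basis $v_j=F_1^jv$, $0\leq j\leq r$. The projection $\pi$ onto $V_0$ along the other eigenspaces is $U_0$-linear. Its quantum trace is $\delta=\sum_{j=0}^rq^{-2a-2j}=q^{-r-2a}[r+1]$. Put
$$p_V=\delta^{-1}(\pi\otimes\Id)b_V=\delta^{-1}\sum_jv_j\otimes v_j^*,\qquad \ell_V=\delta^{-1}d'_V\circ(\pi\otimes\Id).$$
Both are $U_0$-invariant, and $d'_V(p_V)=\ell_V(b_V)=1$. By Lemma \ref{L:inv}, $up_V=\kappa b_V$ and $\ell_V\circ u=\kappa'd'_V$ for some scalars $\kappa,\kappa'$. Both scalars equal $\ell_V(up_V)$. It remains to find $\kappa$, the coefficient of $v_0\otimes v_0^*$ in $up_V$.

Write $V^*=V_0^*\oplus N$, where $N$ is the sum of the other eigenspaces of $z$. Then $F_2V_0^*=0$, $E_2V^*\subset N$ and $E_1N\subset N$. Let $w\in V$ and $f\in V_0^*$. In the expansion of $\bF(w\otimes f)$, both factors $F_2$ must act on $w$. Since $F_2^2=0$, so must the factor $F_1$ between them. The same reasoning applies to $\bE$ modulo $V\otimes N$. Thus
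$$\bF(w\otimes f)=\bF w\otimes K_1K_2^2f=q^{-r-2a}\,\bF w\otimes f,\qquad \bE(w\otimes f)\equiv\bE w\otimes f \pmod{V\otimes N}.$$
Now apply the three factors of $\bE$ to $\bF v$ in turn:
\begin{align*}
E_2\bF v&=[a+1]F_1F_2v-[a]F_2F_1v,\\
E_1E_2\bF v&=\big([a+1][r+1]-[a][r]\big)F_2v=[a+r+1]F_2v,\\
\bE\bF v&=[a][a+r+1]\,v.
\end{align*}
Hence $\kappa=\qn1^2\delta^{-1}q^{-r-2a}[a][a+r+1]=d(V)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A $(1,1)$-tangle is a link in $S^3$ with one of its points placed at infinity. It is therefore determined up to isotopy by its closure and by the component that is opened. So it suffices to compare tangles $T_V$ and $T_W$ obtained by opening two different components of $L$, with typical colors $V$ and $W$.

Pull a small arc of the first component to the bottom of the diagram and a small arc of the second to the top. Removing this cup and this cap leaves a tangle whose image under $F$ is a morphism $\Phi:V\otimes V^*\to W\otimes W^*$. Putting back only the cap gives $T_V$ with one end bent, and putting back only the cup gives $T_W$ with one end bent. Thus
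$$d'_W\circ\Phi=\br{T_V}\,d'_V,\qquad \Phi(b_V)=\br{T_W}\,b_W.$$
Since $\Phi$ commutes with $u$, Proposition \ref{P:u} gives
$$d(V)^{-1}\br{T_W}=\ell_W\big(\Phi(u\,p_V)\big)=\ell_W\big(u\,\Phi(p_V)\big)=d(W)^{-1}\br{T_V}.$$
That is, $d(V)\br{T_V}=d(W)\br{T_W}$.
\end{proof}

\section{The polynomial invariant $M$}\label{S3}

For $a\neq0,-1$, the module $V(0,a)$ has a basis $e_0,e_1,e_2,e_3$ of weights $(0,a)$, $(1,a)$, $(-1,a+1)$, $(0,a+1)$. The vectors $e_0,e_3$ are even and $e_1,e_2$ are odd. The nonzero actions of the $E_j$ and $F_j$ are
\begin{align*}
F_2e_0&=e_1,&F_1e_1&=e_2,&F_2e_2&=e_3,\\
E_2e_1&=[a]e_0,&E_1e_2&=e_1,&E_2e_3&=[a+1]e_2.
\end{align*}
Write $e_{jk}=e_j\otimes e_k$. By the formula for $d'$, closing the last strand of a tangle, colored by $V(0,a)$, is the partial trace $\tr_x$ on the last tensor factor against the matrix
\begin{equation}\label{E:piv}
x^{-2}\diag(1,-1,-q^{-2},q^{-2}),\qquad x=q^a.
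\end{equation}

\begin{lem}\label{L:C}
There is a matrix $C(x,y)\in\mathrm{GL}_{16}(\ZZ[q^{\pm1},x^{\pm1},y^{\pm1}])$ such that
$$q^{2ab+a+b}\,c_{V(0,a),V(0,b)}=C(q^a,q^b)$$
for all $a,b\neq0,-1$. It satisfies $\tr_xC(x,x)=\Id$. Modulo tensors having a factor $e_1$ or $e_2$, the matrix $(xy)^{-1}C(x,y)$ acts by
\begin{equation}\label{E:C}
\begin{aligned}
e_{00}&\mapsto e_{00},& e_{30}&\mapsto y^{-2}\big(e_{03}+q^{-1}D(x)\,e_{30}\big),\\
e_{03}&\mapsto x^{-2}e_{30},\qquad& e_{33}&\mapsto(qxy)^{-2}e_{33}.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Put $x=q^a$ and $y=q^b$. The operators $E_1,E_{12},E_2$ have square zero on $V(0,a)$, so
$$\Theta=(1+\qn1E_1\otimes F_1)(1-\qn1E_{12}\otimes F_{12})(1-\qn1E_2\otimes F_2).$$
Each factor is unipotent, with entries in $\ZZ[q^{\pm1},x^{\pm1}]$. The matrix $q^{2ab}H$ is diagonal, and its entries are monomials in $q,x,y$. This proves the first claim.

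On $e_{00},e_{03},e_{30},e_{33}$ these monomials are $1$, $x^{-2}$, $y^{-2}$, $(qxy)^{-2}$. The operator $\Theta$ fixes $e_{33}$ and every $e_{0k}$. Starting from $e_{30}$, the only way to reach $e_{03}$ is through
$$-\qn1(E_2\otimes F_2)e_{30}=-\qn{a+1}\,e_{21},\qquad -\qn1(E_{12}\otimes F_{12})e_{21}=-q^{-1}\qn a\,e_{03}.$$
So $\Theta e_{30}\equiv e_{30}+q^{-1}D(x)e_{03}$, and applying the flip gives \eqref{E:C}.

Finally, $\tr_xC(x,x)$ is a scalar, which we compute on $e_0$. As $Ce_{0k}$ is a multiple of $e_{k0}$, only $k=0$ contributes, and the scalar is $x^2\cdot x^{-2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $L$ as the closure of a braid $\beta$ on $m$ strands. After conjugating $\beta$, we may assume that its first strand lies on any chosen component, say the $l$-th. Give the $j$-th component the variable $q_j$, and let $C(\beta)$ be the product of the matrices $C^{\pm1}$ attached to the crossings. Take the partial traces of $C(\beta)$ over the strands $m,\dots,2$, and let $P_\beta\in A$ be the $(e_0,e_0)$ entry of the result.

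Give $L$ the blackboard framing. Using $C$ in place of $c$ multiplies a crossing of sign $\varepsilon$ between the components $j$ and $k$ by $q^{\varepsilon(2\alpha_j\alpha_k+\alpha_j+\alpha_k)}$. Also $d(V(0,a))=D(q^a)^{-1}$. Hence, for all $\alpha_j\neq0,-1$,
\begin{equation}\label{E:M}
q^{\sum_{j,k}\lk_{jk}(2\alpha_j\alpha_k+\alpha_j+\alpha_k)}F'(L')=\frac{P_\beta}{D(q_l)}\bigg|_{q_j=q^{\alpha_j}}.
\end{equation}
Since $\tr_xC(x,x)=\Id$, adding a curl does not change the left side. So \eqref{E:M} holds for every framing.

If $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\QQ$, the evaluation $A\to\CC[[h]]$ is injective. By Theorem \ref{T1}, the fraction
$$M(L)=P_\beta/D(q_l)$$
is therefore independent of $\beta$ and $l$. This proves (1) and (3). If $n\geq2$, the denominator of $M(L)$ divides both $D(q_1)$ and $D(q_2)$. These are coprime in the factorial ring $A$, which proves (2).
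\end{proof}

\section{The specialization $q=i$}\label{S4}

The matrices of $E_1,F_1,K_1$ on $V(0,a)$ do not depend on $a$. With this action, the free $A$-module on $e_0,\dots,e_3$ decomposes as
$$\mathcal V=Ae_0\oplus X\oplus Ae_3,\qquad X=Ae_1\oplus Ae_2.$$
The two lines are trivial, and $X$ is the standard representation of quantum $\sltwo$. Its quantum dimension $q+q^{-1}$ vanishes at $q=i$.

Call a matrix over $A$ \emph{$\sltwo$-linear} if it commutes with $E_1,F_1,K_1$. The matrices $C^{\pm1}$ are $\sltwo$-linear, because all their evaluations are. The partial traces $\tr_x$ preserve this property, because \eqref{E:piv} is a scalar multiple of $K_1$ on each summand of $\mathcal V$.

For an endomorphism $f$ of $\mathcal V^{\otimes m}$, define $\overline f$ by keeping only the rows and columns indexed by words in $e_0,e_3$, and then setting $q=i$. Let $\overline{\tr}_x$ be the partial trace against $x^{-2}\diag(1,-1)$, which is what the same operation makes of \eqref{E:piv}.

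\begin{lem}\label{L:bar}
If $f$ and $g$ are $\sltwo$-linear endomorphisms of $\mathcal V^{\otimes m}$, then
$$\overline{fg}=\overline f\,\overline g\qquad\text{and}\qquad\overline{\tr_xf}=\overline{\tr}_x\overline f.$$
\end{lem}
\begin{proof}
Let $\varphi$ be an $\sltwo$-linear endomorphism of $X^{\otimes k}$, with $k\geq1$. Tracing out the last $k-1$ factors against $K_1$ gives an $\sltwo$-linear endomorphism of $X$, which is $\lambda\Id$ for some $\lambda\in A$. So $\Tr(K_1\varphi)=(q+q^{-1})\lambda$ vanishes at $q=i$.

Now $\mathcal V^{\otimes m}$ is the direct sum of the trivial lines spanned by the words in $e_0,e_3$ and of coordinate summands $Y\cong X^{\otimes k}$ with $k\geq1$. Such a $Y$ contributes to an entry of $\overline{fg}$ the composite of two $\sltwo$-linear blocks $g':A\to Y$ and $f':Y\to A$. As $K_1g'=g'$, this composite is $f'g'=\Tr(K_1g'f')$, which vanishes at $q=i$.

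Likewise, the summand $X$ of the last factor contributes to an entry of $\overline{\tr_xf}$ the term $-q^{-1}x^{-2}\Tr(K_1\varphi)$, where $\varphi:X\to X$ is a block of $f$. This also vanishes at $q=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $t_j=q_j^2$, and let $L$ be the closure of a braid $\beta$ on $m$ strands. By Lemma \ref{L:bar}, the value of $P_\beta$ at $q=i$ can be computed with $\overline C^{\pm1}$ and $\overline{\tr}$ in place of $C^{\pm1}$ and $\tr$.

Write $s=x^2$ and $t=y^2$. At $q=i$ we have $D(x)=i(s-s^{-1})$, so by \eqref{E:C} the matrix $(xy)^{-1}\overline C(x,y)$ is
\begin{equation}\label{E:six}
\begin{aligned}
e_{00}&\mapsto e_{00},& e_{30}&\mapsto t^{-1}\big(e_{03}+(s-s^{-1})e_{30}\big),\\
e_{03}&\mapsto s^{-1}e_{30},\qquad& e_{33}&\mapsto-(st)^{-1}e_{33}.
\end{aligned}
\end{equation}
At a height where the strands have labels $s_1,\dots,s_m$, identify the word having $e_3$ in the positions $J\subset\{1,\dots,m\}$ with the element $\bigwedge_{j\in J}(s_1\cdots s_j)f_j$ of the exterior algebra on $f_1,\dots,f_m$. For two strands, $e_{30}$ is $sf_1$ below the crossing and $tf_1$ above it, while $e_{03}$ is $stf_2$ on both sides. So \eqref{E:six} becomes
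$$1\mapsto1,\quad f_1\mapsto(1-s^{-2})f_1+f_2,\quad f_2\mapsto s^{-2}f_1,\quad f_1\wedge f_2\mapsto-s^{-2}f_1\wedge f_2.$$
Hence $\overline C(x,y)$, acting in positions $j,j+1$, is $xy\bigwedge B_j(s)$.

Each component has the same signed number of overcrossings as of undercrossings. The factors $(xy)^{\pm1}$ therefore multiply to $\omega(\beta)$, and $\overline{C(\beta)}=\omega(\beta)\bigwedge B$. From now on $s_1,\dots,s_m$ are the labels at the bottom of $\beta$, which are also those at the top. The diagonal entries of $\bigwedge B$ are the principal minors $\det B_J$, so
\begin{equation}\label{E:P}
P_\beta\big|_{q=i}=\frac{\omega(\beta)}{s_2\cdots s_m}\sum_{J\subset\{2,\dots,m\}}(-1)^{|J|}\det B_J=\frac{\omega(\beta)\,s_1}{S}\,\adj(1-B)_{11}.
\end{equation}

The last step is the classical comparison of this cofactor with the reduced determinant. Let $\phi$ be the row vector with entries $\phi_j=(s_1\cdots s_{j-1})^{-2}(1-s_j^{-2})$. The identity
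$$\big(1-t^{-2},\ t^{-2}(1-s^{-2})\big)\begin{pmatrix}1-s^{-2}&s^{-2}\\1&0\end{pmatrix}=\big(1-s^{-2},\ s^{-2}(1-t^{-2})\big),$$
applied at each crossing, gives $\phi B=\phi$. We also have $B\one=\one$. So $\adj(1-B)$ is a scalar multiple, possibly zero, of the rank one matrix $\one\phi$, whose trace is $1-S^{-2}$. The eigenvalues of $1-B$ are $0$ and those of $1-B_{\red}$, so the trace of $\adj(1-B)$ is $\det(1-B_{\red})$. Therefore
$$\adj(1-B)_{11}=\frac{1-s_1^{-2}}{1-S^{-2}}\,\det(1-B_{\red}).$$
Substituting this in \eqref{E:P} and comparing with \eqref{E:CE}, we obtain
\[
i\,M(L)\big|_{q=i}=\frac{P_\beta|_{q=i}}{s_1-s_1^{-1}}=\omega(\beta)\,\frac{\det(1-B_{\red})}{S-S^{-1}}=\nabla(L).\qedhere
\]
\end{proof}

\section{Two examples}

As a check on signs, we compare with two values computed in \cite{GP}.

The negative Hopf link is the closure of two negative crossings. Here $\omega(\beta)=(t_1t_2)^{-1}$ and $B_{\red}=(t_1t_2)^2$, so $iM|_{q=i}=-1$. This agrees with the value $M=q$.

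For the trefoil, three crossings of the same sign give
$$iM\big|_{q=i}=\frac{t_1^3+t_1^{-3}}{t_1^2-t_1^{-2}}=\frac1{t_1-t_1^{-1}}+t_1-t_1^{-1}.$$
This agrees with the value $M=D(q_1)^{-1}+q^2(qq_1^2+q^{-1}q_1^{-2})$.

\end{document}
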